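\documentclass[amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{On the generalized Killing spinors of Kerr-NUT-AdS metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kubiz\v{n}\'ak [arXiv:0902.1999] asked whether the tower of hidden symmetries of the Kerr-NUT-(A)dS spacetime has a square root in terms of a generalized Killing spinor. We show that it does, in every dimension $D$ and without using the field equations. The spinor obeys the Killing equation with a non-abelian gauge field and a Hermitian matrix in place of the Killing number. All three fields are given explicitly in terms of the principal conformal Killing--Yano tensor. In the supersymmetric limit only one component survives, and it becomes the Killing spinor of the Einstein--Sasaki space. We further prove that for $D\ge5$ a Kerr-NUT-(A)dS metric of non-constant curvature has no Killing--Yano tensors besides the known ones. It follows that on such a metric every nonzero solution of the spinor equation, whatever the gauge field, consists of at least $2^{[(D-1)/2]}$ spinors. This bound is sharp.
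\end{abstract}

\maketitle

\section{Introduction}

Killing spinors and Killing--Yano (KY) tensors are closely related. The bilinears of a Killing spinor form a tower in which KY tensors alternate with closed conformal Killing--Yano (CKY) tensors \cite{Semmelmann,Cariglia,AcikErtem}. Einstein--Sasaki spaces are the standard example. A tower with the same alternating pattern exists in the odd-dimensional Kerr-NUT-(A)dS spacetimes \cite{CLP}, where it is generated by the principal conformal Killing--Yano (PCKY) tensor \cite{KF,KKPF,Review}. It exists even off-shell, when ordinary Killing spinors are certainly absent.

The two families of metrics are connected by a supersymmetric limit \cite{CLPP,MS,CLP,HHOY}. Kubiz\v{n}\'ak \cite{K} showed that in this limit the eigenvalues of the PCKY tensor become equal and constant, so that the tensor turns into a K\"ahler 2-form or gives rise to a Sasakian 1-form. He then asked whether the tower comes from a generalized Killing spinor, first for off-shell Sasaki spaces and then for the original spacetimes. The hidden symmetries of the limiting metrics were studied further in \cite{MTC,VV}.

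For Sasaki spaces an answer is contained in Moroianu's work on Killing spinors charged under a $U(1)$ field \cite{Moroianu}. For the original spacetimes the question has, to our knowledge, remained open. Several related techniques are available. The Killing number has been promoted to a function \cite{HM}, and bilinears of charged twistor spinors have been computed \cite{Ertem}. Equations for a single spinor have been translated into equations for its square \cite{CLS}. Non-abelian background gauge fields are used in the topological twist \cite{Witten} and in rigid supersymmetry on curved spaces \cite{FS}, where in four dimensions they yield a supercharge from a Killing vector \cite{KZ}. We borrow from this last approach the idea of letting the spinor determine the gauge field.

In this paper we answer the question and determine how many spinors the answer requires. We consider a multiplet $\Psi$ of $N$ spinors obeying
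\be\label{KM}
\cD_X\Psi=i\,X\,\Psi\,\Phi\,,
\ee
where $\cD$ contains a $U(N)$ gauge field and $\Phi$ is a Hermitian $N\times N$ matrix of functions. We show that the square root of $\exp_\wedge(ith)$, with $h$ the PCKY tensor and $t$ a constant, solves this equation. We also show that the limit of \cite{K} extends from forms to spinors. To see that a smaller multiplet will not do, we need to know all KY tensors of the spacetime. Their number was found for many metrics in four and five dimensions by Houri and Yasui \cite{HY}. We are not aware of such a result for general $D$, and we prove it here.

In Section II we construct the multiplet and take its limit. In Section III we prove that the tower of hidden symmetries is complete and derive the bound on $N$. Section IV contains the conclusions. A property of the on-shell curvature needed in Section III is established in the appendix.

\section{Square root of the tower of hidden symmetries}

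\subsection{PCKY tensor and canonical metric}

We work on a connected Riemannian spin manifold of dimension $D=2n$ or $D=2n+1$, and identify vectors with 1-forms. A form $\alpha$ is a KY tensor if $\nabla_X\alpha=X\hook\beta$, and a closed CKY tensor if $\nabla_X\alpha=X\wedge\beta$, for some form $\beta$ and all vectors $X$. The Hodge star exchanges the two classes. A PCKY tensor is a 2-form obeying
\be\label{PCKY}
\nabla_Xh=X\wedge\xi
\ee
which has maximal rank and functionally independent eigenvalues. A metric admitting it is locally the canonical metric \cite{HOY,KFK}, with the orthonormal basis ($\mu=1,\dots,n$)
\be\label{basis}
e_\mu=\frac{dx_\mu}{\sqrt{Q_\mu}}\,,\qquad
\tilde e_\mu=\sqrt{Q_\mu}\sum_{j=0}^{n-1}A^{(j)}_\mu d\psi_j\,,\qquad
e_0=\frac{S}{x_1\cdots x_n}\sum_{j=0}^{n}A^{(j)}d\psi_j\,.
\ee
Here $Q_\mu=X_\mu(x_\mu)/U_\mu$ and $U_\mu=\prod_{\nu\ne\mu}(x_\nu^2-x_\mu^2)$. The $A^{(j)}$ are the elementary symmetric polynomials in all $x_\nu^2$, and the $A^{(j)}_\mu$ are those with $x_\mu^2$ omitted. The form $e_0$, which contains a constant $S\neq0$, is present only for odd $D$. With $\omega_\mu=e_\mu\wedge\tilde e_\mu$ one has \cite{Review}
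\be\label{hxi}
h=\sum_\mu x_\mu\omega_\mu\,,\qquad
\xi=\partial_{\psi_0}=\sum_\mu\sqrt{Q_\mu}\,\tilde e_\mu+\frac{S}{x_1\cdots x_n}\,e_0\,.
\ee
The tower of hidden symmetries consists of the closed CKY tensors $h^{\wedge k}$ and their duals.

The Kerr-NUT-(A)dS metrics \cite{CLP,HHOY} correspond to
\be\label{onshell}
X_\mu=\sum_{k=0}^nc_kx_\mu^{2k}-2d_\mu x_\mu\quad(D=2n)\,,\qquad
X_\mu=\sum_{k=1}^nc_kx_\mu^{2k}-2d_\mu-\frac{S^2}{x_\mu^2}\quad(D=2n+1)\,.
\ee
They have constant curvature if all $d_\mu$ vanish ($D$ even) or coincide ($D$ odd). In all other cases we call them \emph{massive}.

A 2-form $B$ acts on vectors by $X\mapsto X\hook B$, and on forms as a derivation. We denote this action by a dot; on 2-forms it is the commutator $\ad_B$. We shall use the null basis
\be
m_{\pm\mu}=\tfrac{1}{\sqrt2}(e_\mu\mp i\tilde e_\mu)\,,\qquad m_0=e_0\,,\qquad
g(m_a,m_b)=\delta_{a,-b}\,,\qquad h\cdot m_a=ix_am_a\,.
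\ee
Latin labels take the $D$ values $\pm1,\dots,\pm n$ and, for odd $D$, also $0$. We write $X=\sum_aX^am_a$. The eigenvalues are extended to these labels by $x_{-\mu}=-x_\mu$, $x_0=0$, and the same rule applies to $\theta_\mu$, $f_\mu$ and $w_\mu$ below.

\subsection{Killing multiplets}

Let $\Sp$ be the spinor bundle, of rank $2^n$. Real vectors act on it as Hermitian matrices, with $XY+YX=2g(X,Y)$. Forms act by antisymmetrized products, so that for a $p$-form $\alpha$
\be\label{Cl}
X\alpha=X\wedge\alpha+X\hook\alpha\,,\qquad
\alpha X=(-1)^p(X\wedge\alpha-X\hook\alpha)\,.
\ee
For even $D$, each endomorphism of $\Sp$ is a unique complex form. For odd $D$ it is both a unique even form and a unique odd form. The two are Hodge dual up to constant phases.

A \emph{Killing multiplet} of rank $N$ consists of a Hermitian bundle $E$ of rank $N$ with a unitary connection, a Hermitian endomorphism $\Phi$ of $E$, and a map $\Psi:E\to\Sp$ obeying \eqref{KM}. Here $\cD$ is the induced connection on $\mathrm{Hom}(E,\Sp)$. In a unitary frame of $E$, the columns of $\Psi$ are $N$ spinors $\varphi_i$. For $N=1$, a trivial connection and constant $\Phi$ we recover an ordinary real Killing spinor.

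The gauge-invariant bilinears are
\be\label{bil}
\beta_p(X_1,\dots,X_p)=\sum_{i=1}^N\bigl\langle\varphi_i,(X_1\wedge\dots\wedge X_p)\varphi_i\bigr\rangle
=\tr\bigl[(X_1\wedge\dots\wedge X_p)W\bigr]\,,\qquad W=\Psi\Psi^\dagger\,.
\ee
Up to nonzero constants, they are the form components of $W$. Put $Z=\Psi\Phi\Psi^\dagger$. Equation \eqref{KM} and its adjoint give
\be\label{WZ}
\nabla_XW=i[X,Z]=2i\,\bigl(X\wedge Z_{\rm odd}+X\hook Z_{\rm even}\bigr)\,,
\ee
where the last step uses \eqref{Cl}. For odd $D$ we write $W$ as an even form and $Z$ as an odd form. It follows that $\beta_0$ is constant, the $\beta_{2k}$ are closed CKY tensors and the $\beta_{2k+1}$ are KY tensors. This is the pattern produced by an ordinary Killing spinor, but the metric need no longer be Einstein.

The step from \eqref{KM} to \eqref{WZ} can be reversed. Let $W$ be positive definite, let $Z$ be Hermitian, and suppose that they obey \eqref{WZ}. Take $E=\Sp$ with the connection $\nabla+\cA$, so that $\cD_X\Psi=\nabla_X\Psi-\Psi\cA_X$, and set
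\be\label{root}
\Psi=\sqrt W\,,\qquad \Phi=\Psi^{-1}Z\Psi^{-1}\,,\qquad
\cA_X=\Psi^{-1}\nabla_X\Psi-i\,\Psi^{-1}X\Psi\,\Phi\,.
\ee
Then $\Phi$ is Hermitian and \eqref{KM} holds. The connection is unitary because
\be
\Psi\,(\cA_X+\cA_X^\dagger)\,\Psi=\nabla_XW-i[X,Z]=0\,.
\ee
Moreover, any multiplet with invertible $\Psi$ is gauge equivalent to \eqref{root}. Indeed, $W^{-1/2}\Psi$ is unitary, and \eqref{KM} then fixes the connection.

The choice $W=1$, $Z=0$ is possible on every spin manifold. It is the topological twist, and its bilinears carry no information. Nontrivial bilinears are restrictive. In particular, if $\beta_2$ is non-degenerate in the sense of Section II\,A, the metric must be canonical.

\subsection{Killing multiplet of the canonical metric}

Let $h$ obey \eqref{PCKY}. In this subsection $h$ may be degenerate, since we use the form $h=\sum x_\mu\omega_\mu$ only pointwise. Choose a real constant $t\neq0$ with $|tx_\mu|<1$, which is possible on any relatively compact domain. The matrices $\Gamma_\mu=ie_\mu\tilde e_\mu$ are Hermitian, commute, and square to one. Their joint eigenspaces are lines, labelled by the signs $s_\mu=\pm1$. We define
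\be\label{W}
W=\sum_{k=0}^n\frac{(it)^k}{k!}\,h^{\wedge k}=\prod_\mu(1+tx_\mu\Gamma_\mu)\,,\qquad
Z=\frac t2\,\xi\wedge W=\frac t4(\xi W+W\xi)\,.
\ee
Both are Hermitian, and $W$ is positive definite. By \eqref{PCKY},
\be
\nabla_XW=it\,X\wedge\xi\wedge W=2i\,X\wedge Z\,.
\ee
Thus \eqref{WZ} holds, and \eqref{root} is a Killing multiplet. It remains to evaluate it.

Put $\tanh\theta_\mu=tx_\mu$ and $L=\frac12\sum\theta_\mu\Gamma_\mu$, and let $T=[L,\,\cdot\,]$ denote the Clifford commutator. Then $Tm_a=\theta_am_a$, and
\be\label{PsiPhi}
\Psi=\prod_\mu(1-t^2x_\mu^2)^{1/4}\;e^{L}\,,\qquad
\Phi=\frac t4\bigl(e^{-T}+e^{T}\bigr)\xi=\frac t2\,(1+t^2h^2)^{-1/2}\xi\,.
\ee
Here $h^2$ is the square of $h$ acting on vectors. The Killing number is therefore Clifford multiplication by a real vector. Note that $L$ is smooth, being the 2-form part of $\log\Psi$.

The 2-form part of $\Psi^{-1}\nabla_X\Psi$ is
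\be
\frac{1-e^{-T}}{T}\,\nabla_XL=\Bigl(1-\tanh\frac T2\Bigr)H\,,\qquad H=\frac{\sinh T}{T}\,\nabla_XL\,,
\ee
and the rest of it is a real scalar. The second term of $\cA_X$ is $-i(e^{-T}X)\Phi$, which is also a scalar plus a 2-form. Now $T$ exchanges Hermitian and anti-Hermitian elements, and $H$ is Hermitian. Since the Hermitian part of $\cA_X$ vanishes, we must have $H=i(\cosh T\,X)\wedge\Phi$. The anti-Hermitian part is then
\be
\cA_X=-i\,g(\cosh T\,X,\Phi)+i(\sinh T\,X)\wedge\Phi-i\tanh\frac T2\,\bigl[(\cosh T\,X)\wedge\Phi\bigr]\,.
\ee
In the null basis this reads
\be\label{A}
\cA_X=-\frac{it}{2}\,g\bigl(X,(1+t^2h^2)^{-1}\xi\bigr)+i\sum_{a,b}\chi_{ab}\,X^a\Phi^b\,m_a\wedge m_b\,,\qquad
\chi_{ab}=\frac{\sinh\frac12(\theta_a-\theta_b)}{\cosh\frac12(\theta_a+\theta_b)}\,.
\ee
It is an imaginary scalar plus a real 2-form, so the gauge group reduces from $U(2^n)$ to $Spin^c(D)$. We have obtained the following answer to the question of \cite{K}.

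\medskip\noindent
\textbf{Result 1.} \emph{On every canonical metric, on-shell or not, the fields \eqref{PsiPhi} and \eqref{A} form a Killing multiplet of rank $2^n$ on the region $|tx_\mu|<1$. Its even bilinears $\beta_{2k}$ are nonzero constant multiples of $h^{\wedge k}$. For odd $D$, its odd bilinears $\beta_{D-2k}$ are nonzero constant multiples of $*h^{\wedge k}$.}
\medskip

For even $D$ the odd bilinears vanish, and the duals $*h^{\wedge k}$ arise by inserting the chirality matrix in \eqref{bil}.\footnote{The construction also applies to Lorentzian black holes. The verification of \eqref{root} takes place in the Clifford algebra, with $\dagger$ the antilinear anti-automorphism fixing real vectors. With $x_n=ir$, the eigenvalues of $W$ are $(1\pm itr)\prod_{\mu<n}(1\pm tx_\mu)$. They lie in the right half-plane if $|tx_\mu|<1$ for the angular coordinates. The principal square root is then smooth for all $r$, including at the horizons. The gauge group becomes $Spin^c(1,D-1)$.}

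More than one spinor is needed for a purely algebraic reason, whatever field equation one postulates. Suppose that $N$ spinors have $\Psi\Psi^\dagger=v+\sum_{k\ge1}C_k(ih)^{\wedge k}/k!$, with any function $v$, constants $C_k$, and $C_1\ne0$. The difference of two eigenvalues of this matrix is a polynomial in $x$ with the nonzero linear term $C_1\sum(s_\mu-s'_\mu)x_\mu$. Hence at a generic point at most one eigenvalue vanishes, and $N\geq2^n-1$. A stronger obstruction, with no assumption on the bilinears, is derived in Section III.

\subsection{Supersymmetric limit}

We normalize $h$ so that its eigenvalues tend to one, and set $t=1$. In the scaling limit of \cite{K} one puts
\be\label{scaling}
x_\mu=1-\epsilon y_\mu\,,\qquad\epsilon\to0^+\,,
\ee
and rescales the $X_\mu$ and linearly redefines the $\psi_k$ in such a way that the basis \eqref{basis} converges smoothly. The limiting metric is K\"ahler for even $D$. For odd $D$ it is Sasaki, and $\xi$ tends, up to sign, to the unit Sasakian 1-form $\eta=e_0$. These are the only facts we use. We work where $y_\mu>0$. On a relatively compact domain this can be arranged by multiplying $h$ by a constant $1+O(\epsilon)$, which shifts all $y_\mu$.

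The $\theta_\mu$ diverge in this limit, so we first check that the background fields stay finite. The quantities $\sqrt\epsilon\,e^{\theta_\mu}$ converge to $\sqrt{2/y_\mu}$. Since $dx_\mu=\sqrt{Q_\mu}\,e_\mu$, the ratios $\xi^b/\epsilon$ converge for $b\ne0$. Hence $\Phi^b/\sqrt\epsilon$ and $\xi^b\cosh^2\theta_b$ converge for $b\neq0$, while $\Phi^0\to\pm\frac12$. Next, $\sqrt\epsilon\,\chi_{ab}$ converges if $a$ and $b$ are both nonzero, and $\chi_{a0}=-\chi_{0a}=\tanh(\theta_a/2)$ converges. Thus every term in \eqref{A} has a finite limit, and
\be
\cA\to\bar\cA\,,\qquad \Phi\to0\quad(D\text{ even})\,,\qquad\Phi\to\pm\tfrac12\eta\quad(D\text{ odd})\,.
\ee

Let $u$ be a unit spinor with $\Gamma_\mu u=u$ for all $\mu$, constant in the spin frame associated with \eqref{basis}. By \eqref{W},
\be
\Psi\to2^{n/2}\,uu^\dagger\,,
\ee
so the rank of $\Psi$ drops from $2^n$ to one. We have $\Psi u=\ell u$, where $\ell=\prod(1+x_\mu)^{1/2}$ tends smoothly to the constant $2^{n/2}$. Applied to $u$, Eq.~\eqref{KM} reads
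\be
\nabla_X(\ell u)-\Psi(\nabla_X+\cA_X)u=iX\Psi\Phi u\,.
\ee
In odd dimensions $e_0$ acts as $\pm\prod\Gamma_\mu$, so $\eta u=\pm u$. Letting $\epsilon\to0$ we find
\be\label{charged}
\bigl(\nabla_X+iV(X)\bigr)u=i\lambda Xu\,,\qquad iV(X)=-\bigl\langle u,(\nabla_X+\bar\cA_X)u\bigr\rangle\,,
\ee
with $\lambda=0$ for even $D$ and $\lambda=\pm\frac12$ for odd $D$. The 1-form $V$ is real because the connection is unitary. Equation \eqref{charged} describes the charged parallel and Killing spinors known from \cite{Moroianu}. Its contracted integrability condition is
\be
\bigl[\mathrm{Ric}(X)-4\lambda^2(D-1)X\bigr]u=2i\,(X\hook dV)\,u\,.
\ee
A nonzero real vector acts invertibly on spinors. Hence $dV=0$ if and only if $\mathrm{Ric}=4\lambda^2(D-1)g$, and in that case $V$ can be gauged away locally.

\medskip\noindent
\textbf{Result 2.} \emph{In the limit \eqref{scaling} the multiplet of Result 1, its gauge field and its Killing number all converge. The multiplet reduces to a single $U(1)$-charged spinor, which is parallel on the K\"ahler space and Killing on the Sasaki space. It is locally an ordinary parallel or Killing spinor precisely when the limit is Ricci-flat K\"ahler or Einstein--Sasaki, respectively.}
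\medskip

The components that disappear retain the hidden symmetry at subleading order. On the state with $s_\mu=-1$ exactly for $\mu\in J$, the matrix $W$ has the eigenvalue $2^n(\epsilon/2)^{|J|}\bigl[\prod_{\mu\in J}y_\mu+O(\epsilon)\bigr]$. For $|J|=1$ one reads off the $y_\mu$, which are the eigenvalues of the Hamiltonian 2-form \cite{ACG} of the limiting K\"ahler metric.

\section{Completeness of the tower and the number of spinors}

From now on $D\ge5$, and we work on a connected open subset of the chart \eqref{basis}. There $Q_\mu>0$ and the $x_\mu^2$ are distinct and nonzero. In particular, $\xi^b\ne0$ for $b\neq0$.

\subsection{Connection and curvature of the canonical metric}

The connection and curvature were computed in \cite{HHOY}, and the restrictions which $h$ places on the curvature were analysed in \cite{MTC,MK}. We need only a part of this information, which we rederive in a convenient form.

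Let $\ft$ be the span of the $\omega_\mu$. Its orthogonal complement $\ft^\perp$ is spanned by the 2-forms $m_a\wedge m_b$ with $a\ne\pm b$. On these $\ad_h$ has the nonzero eigenvalues $i(x_a+x_b)$, so $\ft$ is the kernel of $\ad_h$.

Let $\Theta_X$ be the $\ft^\perp$ part of the connection form in the basis \eqref{basis}. The $\ft$ part annihilates the $\omega_\mu$, so $\nabla_X\omega_\mu=\Theta_X\cdot\omega_\mu$. By \eqref{PCKY}, $\Theta_X\cdot h$ is the $\ft^\perp$ part of $X\wedge\xi$. For any $w=\sum w_\mu\omega_\mu$ we therefore have
\be\label{Theta}
(\Theta_X\cdot w)^{ab}=\frac{w_a+w_b}{x_a+x_b}\,(X\wedge\xi)^{ab}\,,\qquad a\ne\pm b\,,
\ee
where the superscripts denote the coefficient of $m_a\wedge m_b$.

The vector $\xi$ is Killing, so $\nabla_X\xi=F\cdot X$ for a 2-form $F$. Both the Lie derivative and the covariant derivative of $h$ along $\xi$ vanish. Hence $F$ commutes with $h$, and $F=\sum f_\mu\omega_\mu$. Differentiating $|\xi|^2$ along $e_\mu$ gives
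\be\label{f}
f_\mu=\tfrac12\,\partial_{x_\mu}|\xi|^2\,.
\ee

Let $\cR$ be the symmetric operator on 2-forms defined by $[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}=\cR(X\wedge Y)\,\cdot\,$. Any closed CKY tensor, $\nabla_X\alpha=X\wedge\beta$, obeys
\be\label{int}
\cR(X\wedge Y)\cdot\alpha=Y\wedge\nabla_X\beta-X\wedge\nabla_Y\beta\,.
\ee
For $\alpha=h$ this says that $\ad_h\circ\,\cR=\ad_F$. Thus $\cR$ preserves $\ft$. Being symmetric, it also preserves $\ft^\perp$, where
\be\label{kappa}
\cR(m_a\wedge m_b)=\kappa_{ab}\,m_a\wedge m_b\,,\qquad\kappa_{ab}=\frac{f_a+f_b}{x_a+x_b}\,,\qquad a\ne\pm b\,.
\ee

This formula has a simple reading. Consider the $D$ points $P_a=(x_a,f_a)$ in the plane. Then $\kappa_{ab}$ is the slope of the line through $P_a$ and $P_{-b}$. In constant curvature all the points lie on one line. For odd $D$ the triples $\{P_a,P_0,P_{-a}\}$ are always collinear. We say that the curvature is in \emph{general position} if no other triple is collinear. In the appendix we prove that \emph{every massive Kerr-NUT-(A)dS metric is in general position on a dense open set}.

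\subsection{Hidden symmetries of Kerr-NUT-(A)dS spacetimes}

Let $\alpha$ be a closed CKY $p$-form with $1\le p\le D-2$, and assume general position. Write $\omega_J$ for the wedge product of the $\omega_\mu$ with $\mu\in J$. We first show that $\alpha$ vanishes for odd $p$, and that
\be\label{diag}
\alpha=\sum_{|J|=k}\alpha_J\,\omega_J\qquad\text{for }p=2k\,.
\ee

\emph{Ranks $p\le D-3$.} Put $X=m_a$ and $Y=m_b$ in \eqref{int}, with $a\ne\pm b$. The left-hand side is $\kappa_{ab}[m_b\wedge(m_a\hook\alpha)-m_a\wedge(m_b\hook\alpha)]$. Wedging the equation with $m_b$ gives
\be
m_a\wedge m_b\wedge\bigl(\nabla_{m_b}\beta-\kappa_{ab}\,m_b\hook\alpha\bigr)=0\,.
\ee
We write the same equation for a second label $a'\ne\pm b$ and eliminate $\beta$:
\be\label{key}
(\kappa_{ab}-\kappa_{a'b})\;m_a\wedge m_{a'}\wedge m_b\wedge(m_b\hook\alpha)=0\,.
\ee
Expand $\alpha$ in the monomials $m_I$, where $I$ is a set of $p$ labels. The operator $m_b\hook$ removes the factor $m_{-b}$. Hence the operator acting on $\alpha$ in \eqref{key} sends each monomial to zero or to another monomial, up to sign, and distinct surviving monomials have distinct images.

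At least three labels lie outside $I$. If $-b\in I$ and $b\notin I$, choose $a,a'\notin I$ different from each other and from $b$. If $0\in I$, take $b=0$ and choose $a,a'\notin I$ with $a'\ne\pm a$. In both cases $m_I$ survives in \eqref{key}. Also, $P_{-b},P_a,P_{a'}$ are not collinear, so $\kappa_{ab}\ne\kappa_{a'b}$. The coefficient of $m_I$ must therefore vanish. The only remaining sets $I$ are unions of pairs $\{\mu,-\mu\}$, which proves the claim.

\emph{Rank $p=D-2$.} Now $w=*\alpha$ is a KY 2-form, so $\nabla_iw_{jk}$ is an exact 3-form. Its closure, together with the Ricci identity, gives the familiar condition
\be
\langle\cR(B)\cdot w,B'\rangle+\langle\cR(B')\cdot w,B\rangle=0
\ee
for all 2-forms $B,B'$. Equivalently, $\ad_w$ commutes with $\cR$.

Given $a\ne\pm b$, choose a label $c\notin\{\pm a,\pm b\}$; this is where $D\geq5$ is needed. The coefficient of $m_a\wedge m_c$ in $\ad_w(m_{-b}\wedge m_c)$ is $-w^{ab}$. Hence $w^{ab}(\kappa_{-b,c}-\kappa_{ac})=0$. The points $P_{-c},P_{-b},P_a$ are not collinear, so $w^{ab}=0$ and $w=\sum w_\mu\omega_\mu$.

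For even $D$ this is \eqref{diag}. For odd $D$, the KY equation and \eqref{Theta} give
\be
0=e_0\hook\nabla_{e_0}w=\sum_{b\neq0}\frac{w_b}{x_b}\,\xi^b\,m_b\,,
\ee
so $w=0$.

\emph{The coefficients.} It remains to find the functions $\alpha_J$ in \eqref{diag}, where $1\le k\le n-1$. Fix a set $J$ of $k-1$ indices and two distinct indices $\mu,\nu\notin J$. Put $w_\mu=\alpha_{J\cup\mu}$ and $w_\nu=\alpha_{J\cup\nu}$. For $a=\pm\mu$, compare the coefficients of $m_a\wedge m_\nu\wedge\omega_J$ in the equation $\nabla_{m_a}\alpha=m_a\wedge\beta$. On the left only the terms $\omega_{J\cup\mu}$ and $\omega_{J\cup\nu}$ contribute, and \eqref{Theta} gives $\xi^\nu(w_a+w_\nu)/(x_a+x_\nu)$. On the right we get the coefficient of $m_\nu\wedge\omega_J$ in $\beta$, which does not depend on the sign of $a$. Therefore
\be
\frac{w_\nu+w_\mu}{x_\nu+x_\mu}=\frac{w_\nu-w_\mu}{x_\nu-x_\mu}\,,\qquad\text{that is,}\qquad
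\frac{\alpha_{J\cup\mu}}{x_\mu}=\frac{\alpha_{J\cup\nu}}{x_\nu}\,.
\ee
Any two sets of $k$ indices are connected by such exchanges, so $\alpha=C\,h^{\wedge k}$ for a function $C$. Since $\alpha$ is closed, $dC\wedge h^{\wedge k}=0$. For $k\le n-1$ this forces $dC=0$.

A closed CKY tensor which vanishes on an open set vanishes on the whole connected domain, because it is part of a parallel section of a vector bundle \cite{Semmelmann,HY}. It is therefore enough to have general position at one point.

\emph{Killing vectors.} The rank $p=D-1$ corresponds to a Killing vector $K$. Here we assume that the metric is massive Kerr-NUT-(A)dS. The Lie derivative $\mathcal L_Kh$ is a closed CKY 2-form, so it equals $Ch$ with $C$ constant. It follows that $K(x_\mu)=Cx_\mu$ and $K(|\xi|^2)=2C|\xi|^2$. If $C\neq0$, then $|\xi|^2$ is homogeneous of degree two in $x$. This is impossible, since by \eqref{xi2} it contains a nonzero term of negative degree.

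Thus $K$ preserves $h$, $\xi$ and the $x_\mu$. It then preserves the projections of $\xi$ onto the eigenspaces of $h^2$, and so the forms $\tilde e_\mu$ and $e_0$. The $d\psi_j$ are combinations of these forms with coefficients depending only on $x$. Hence all $K(\psi_j)$ are constant.

\medskip\noindent
\textbf{Result 3.} \emph{On a massive Kerr-NUT-(A)dS metric with $D\ge5$, a closed CKY $p$-form with $1\le p\le D-2$ vanishes for odd $p$ and is a constant multiple of $h^{\wedge p/2}$ for even $p$. The same holds for any canonical metric whose curvature is in general position at one point. In the massive case, every Killing vector is a constant combination of the $\partial_{\psi_j}$.}
\medskip

By duality this lists all KY tensors of rank $1,\dots,D-1$. In particular, the PCKY tensor is unique up to scale.

\subsection{Minimal number of spinors}

Consider any Killing multiplet with $\Psi\not\equiv0$ on a massive Kerr-NUT-(A)dS metric. We make no assumption about its gauge field or about $\Phi$. Since $N\ge\operatorname{rank}W$, it suffices to bound the rank of $W$. By \eqref{WZ} and Result 3, the part of $W$ of even degree at most $2n-2$ is
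\be
W'=\sum_{k=0}^{n-1}\frac{C_k}{k!}\,(ih)^{\wedge k}\,,\qquad C_0=2^{-n}\tr W>0\,,
\ee
with real constants $C_k$. On the state with signs $s$ it has the eigenvalue $\Pi_s(x)=\sum_kC_k\,\sigma_k(s_1x_1,\dots,s_nx_n)$, where $\sigma_k$ is the $k$th elementary symmetric polynomial.

\emph{Even dimensions.} The even part of $W$ is $W'+v\prod\Gamma_\mu$ for some function $v$, and the odd part reverses chirality. Suppose that $\operatorname{rank}W<2^{n-1}$ at a point. Then the kernel of $W$ meets both chiral subspaces. Hence $\Pi_s+v=0$ and $\Pi_{s'}-v=0$ there, for some states $s$, $s'$ of opposite chirality. But $\Pi_s+\Pi_{s'}$ is a polynomial with constant term $2C_0\neq0$. So $\operatorname{rank}W\ge2^{n-1}$ on a dense open set.

\emph{Odd dimensions.} The $2n$-form part of $W$ acts on spinors as a real Killing vector, so
\be\label{Wgen}
W=W'+K\,,\qquad K=\sum_{j=0}^nK^j\partial_{\psi_j}\,,
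\ee
with constants $K^j$. We claim that $\det W\not\equiv0$.

Suppose first that $K^0=\dots=K^{n-1}=0$. The vector $\partial_{\psi_n}=Sx_1\cdots x_ne_0$ acts as $\pm S\prod x_\mu\Gamma_\mu$. So $W$ is diagonal, and its eigenvalues are polynomials with constant term $C_0\ne0$. This proves the claim in this case.

Otherwise, write
\be
K=\sum_\mu\sqrt{Q_\mu}\,p_\mu\,\tilde e_\mu+g(K,e_0)\,e_0\,,\qquad p_\mu=\sum_{j=0}^{n-1}K^jA_\mu^{(j)}\not\equiv0\,.
\ee
Conjugation by $\Gamma_\mu$ changes the sign of $\sqrt{Q_\mu}$ in $W$ and nothing else. Hence $\det W$ is a rational function of $x$, and we may study it outside the original domain.

By the appendix, we can number the coordinates so that $|\xi|^2$ has a simple pole at $z=x_2-x_1=0$, with residue $G\not\equiv0$. Near a generic point of this hyperplane only $Q_1$ and $Q_2$ are singular, and $z(Q_1+Q_2)\to G$. On the hyperplane $p_1=p_2$. This polynomial does not vanish identically there, because $p_1$ depends only on $x_2,\dots,x_n$, which remain independent. Therefore $\sqrt z\,W$ tends to a complex vector whose square is $p_1^2G\neq0$. Such a vector acts invertibly on spinors, so $\det W\not\equiv0$.

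\medskip\noindent
\textbf{Result 4.} \emph{On any open subset of a massive Kerr-NUT-(A)dS metric with $D\ge5$, every Killing multiplet with $\Psi\not\equiv0$ has rank}
\be\label{bound}
N\ge2^{[(D-1)/2]}\,.
\ee
\emph{The bound is sharp. For odd $D$ it is attained by the multiplet of Result 1.}
\medskip

For even $D$ the bound is attained by the chiral topological twist, in which $E$ is a half-spinor bundle, $\Psi$ is its inclusion in $\Sp$, and $\Phi=0$. In particular, \eqref{bound} excludes a single Killing spinor with any $U(1)$ field and any real Killing function.

For odd $D$ we also obtain a description of all minimal multiplets. If $N=2^n$, then $\Psi$ is invertible on a dense open set. There the multiplet is gauge equivalent to \eqref{root}, with $W$ a positive definite member of the $D$-parameter family \eqref{Wgen}. Conversely, each such $W$ obeys \eqref{WZ} for some $Z$, which we may replace by its Hermitian part. This $Z$ is unique up to adding a real function times the identity.

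\section{Conclusions}

The tower of hidden symmetries of the canonical metric is the set of bilinears of a Killing multiplet, given by \eqref{PsiPhi} and \eqref{A}. This settles the question raised in \cite{K}, in every dimension and off-shell. It also explains why the Kerr-NUT-(A)dS and Sasaki towers look alike. Both come from the same spinor equation, and the supersymmetric limit is the point at which the solution degenerates to a single spinor. For massive metrics with $D\ge5$ the tower is complete, and the number of spinors cannot be lowered below \eqref{bound}. In odd dimensions the multiplet we have found is therefore the smallest possible.

Some questions remain. The gauge field and the matrix $\Phi$ are background fields. We have not shown that they solve the equations of any supergravity theory, and their existence does not make the black hole supersymmetric in that sense. Results 3 and 4 were proved in Euclidean signature and for a non-degenerate $h$. It would be interesting to learn how they change when some rotation parameters coincide, and whether the completeness extends to CKY tensors which are neither closed nor co-closed.

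\appendix

\section{General position of the on-shell curvature}

By Lagrange interpolation, the sum $\sum_\mu x_\mu^{2k}/U_\mu$ equals $1/A^{(n)}$ for $k=-1$ and vanishes for $0\le k\le n-2$. It equals $(-1)^{n-1}$ for $k=n-1$ and $(-1)^{n-1}\sum x_\mu^2$ for $k=n$. From \eqref{hxi} and \eqref{onshell} we then find
\be\label{xi2}
|\xi|^2=(-1)^{n-1}\Bigl(c_{n-1}+c_n\sum_\mu x_\mu^2\Bigr)-2\sum_\mu\frac{d_\mu x_\mu^q}{U_\mu}\,,
\ee
where $q=1$ for even $D$ and $q=0$ for odd $D$. By \eqref{f}, the determinant which tests the collinearity of three points $P_a,P_b,P_c$ is a rational function of $x$. There are finitely many triples. It therefore suffices to show that each determinant, apart from those of the triples $\{P_a,P_0,P_{-a}\}$, is not identically zero.

For a massive metric we can number the coordinates and choose a sign $\tau$ so that $d_1\ne\tau^qd_2$. For odd $D$ we take $\tau=1$. Put $r=x_1$ and $z=x_2-\tau x_1$. Near a generic point of the hyperplane $z=0$,
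\be
|\xi|^2=\frac Gz+\text{regular}\,,\qquad
G=-\frac{\tau\,r^{q-1}(d_1-\tau^qd_2)}{\prod_{\mu\ge3}(x_\mu^2-r^2)}\not\equiv0\,.
\ee
Equation \eqref{f} gives
\be
f_1=\frac{\tau G}{2z^2}+O(z^{-1})\,,\qquad f_2=-\frac{G}{2z^2}+O(1)\,,\qquad
f_\mu=-\frac{G}{z}\,\frac{x_\mu}{x_\mu^2-r^2}+O(1)\quad(\mu\ge3)\,.
\ee
Collinearity is not affected when all the $f_a$ are multiplied by a common factor. We distinguish two cases.

Suppose first that the triple contains one of $P_{\pm1},P_{\pm2}$. Multiply the $f_a$ by $2z^2/G$ and let $z\to0$. These four points tend to the four corners $(\pm r,\pm1)$ of a rectangle, with opposite labels at opposite corners. The other points tend to the distinct points $(x_a,0)$, where generically $x_a\ne\pm r$. Three corners are never collinear, and neither are one corner and two points of the horizontal axis. Two corners and the point $(x_a,0)$ are collinear only if the corners are opposite and $a=0$. These are the excepted triples.

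Suppose next that the triple contains none of $P_{\pm1},P_{\pm2}$. Multiply the $f_a$ by $-z/G$ and let $z\to0$. The three points tend to distinct points of the curve $y=x/(x^2-r^2)$. If they lie on a line $y=\gamma x+\delta$, then $x_a,x_b,x_c$ are the roots of the cubic
\be
\gamma x^3+\delta x^2-(\gamma r^2+1)x-\delta r^2\,.
\ee
Comparing the sum and the product of the roots gives
\be
x_ax_bx_c+r^2(x_a+x_b+x_c)=0\,.
\ee
The variable $r$ is independent of $x_3,\dots,x_n$. So this can hold identically only if $x_a+x_b+x_c\equiv0$, which again singles out the excepted triples. This completes the proof.

\end{document}
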